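\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathcal K}
\newcommand{\Hol}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\dd}{\,\mathrm d}
\title{A Sharp Temperature Threshold for Classical Convergence\\of Howard Iteration with Controlled Diffusion}
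\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We ask when Howard policy iteration converges in the classical sense for finite-horizon problems with control in the diffusion. Under entropy regularization the iteration is Newton's method for a smooth convex parabolic equation, and smooth data give smooth iterates. We show that the Hessians and the policies can nevertheless fail to converge uniformly. This happens for a one-dimensional problem with constant coefficients, three actions, and arbitrarily small diffusion variation $\eta$. It occurs for an open set of smooth initial guesses, at every temperature $0\le\lambda\le e^{-C/\eta}$. In particular, the iterates obey no estimate of Evans--Krylov type and never enter the region of quadratic convergence. Conversely, for periodic H\"older data in any dimension, the iteration converges classically and quadratically when $e^{-c/\eta}\le\lambda\le1$. The critical temperature is therefore determined up to the constant in the exponent. The failure is caused by a parabolic tip in the switching curve of the policy, which each evaluation reproduces at a smaller scale.
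\end{abstract}

\section{Introduction}
When a controller can change the covariance of a diffusion, the value function solves a fully nonlinear parabolic Bellman equation, and the optimal feedback depends on its Hessian. Uniform approximation of that feedback calls for uniform approximation of second derivatives. We study whether Howard's policy iteration provides it.

Howard's algorithm \cite{Howard} replaces the Bellman equation by a sequence of linear equations. It is a form of Newton's method \cite{PB}, and it converges superlinearly for many discrete problems \cite{BMZ,SS}. Entropy regularization makes the Hamiltonian smooth, and then the algorithm is exactly the classical Newton iteration. One therefore expects a finite transient, after which the values, the Hessians, and the policies all converge quadratically.

For uncontrolled diffusion, much of this picture is established. Kerimkulov, \v Si\v ska, and Szpruch \cite{KSS} obtain an exponential rate, and Ito, Reisinger, and Zhang \cite{IRZ} obtain superlinear convergence in $H^2$. With entropy regularization, Huang, Wang, and Zhou \cite{HWZ} prove convergence through uniform regularity estimates. On a finite horizon, Ma, Wang, and Zhang \cite{MWZ} prove uniform convergence of the Hessians, together with a doubly exponential rate for the values and the policies.

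For controlled diffusion, \cite{MWZ} proves $C^2$ convergence for scalar infinite-horizon problems. Tran, Wang, and Zhang \cite{TWZ} establish a uniform $C^{2,\alpha}$ bound for the iterates, which they regard as an Evans--Krylov theorem for policy iteration. They work with a large discount and note that the method extends to finite horizons. Their bound requires the controlled part of the covariance to be small, by an amount that depends on the temperature, and they leave the general case open. Gomes, Guo, Kim, Tran, and Zhang \cite[Theorem 5.1]{GGKTZ} prove quadratic convergence for fully nonlinear parabolic equations from initial guesses close to the solution in a Schauder norm. Miao \cite{Miao} removes all smallness conditions in one space dimension and proves global convergence in $W^{2,1}_2$, with or without entropy. Quadratic rates are obtained there for small data and for a separable family.

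These results leave a gap between global convergence in a Sobolev norm and local quadratic convergence in a Schauder norm. The question is whether the iteration always crosses this gap when the Hamiltonian and the initial guess are smooth. The Bellman equation itself presents no obstacle, since its solution is classical by the Evans--Krylov theorem.

We prove that the answer is no, and we locate the transition. Let $\eta$ be the size of the controlled part of the diffusion and let $\lambda$ be the temperature. If $\eta\log(1/\lambda)$ is large, a constant-coefficient problem in one dimension has an open set of smooth initial guesses from which the Hessian error stays above one at every step. If $\eta\log(2/\lambda)$ is small, the iteration converges quadratically in a Schauder norm, in every dimension and for initial guesses of any prescribed size. Thus a smallness condition is necessary for a uniform classical estimate, but it need only be logarithmic in the temperature.

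The mechanism is as follows. When a spatial minimum of the Hessian rises through a switching level, the improved policy switches across a parabola. The next Hessian then changes by an amount of order $\eta$ at each dyadic scale around the tip of that parabola. After about $1/\eta$ scales it reaches a second switching level, and the heat equation forces a new tip of the same shape to appear there. Entropy smooths the tip, but only after about $\log(1/\lambda)$ scales. We measure the growth with the renormalized potential of a homogeneous set. This device is borrowed from the work of Andersson, Shahgholian, and Weiss \cite{ASW} on the unstable obstacle problem. The new point is that the singularity reproduces itself under the iteration.

Section~\ref{sec:setting} describes the iteration and states the theorems. Section~\ref{sec:linear} contains the linear estimates, and Section~\ref{sec:failure} proves the failure of classical convergence. Quadratic convergence is proved in Section~\ref{sec:quadratic}. Section~\ref{sec:examples} gives examples, and Section~\ref{sec:scope} discusses what remains open.

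\section{The Control Problem and the Iteration}\label{sec:setting}
Let $T>0$ and $Q=(0,T)\times\Omega$. Here $\Omega$ is the torus $\T^d=(\R/2\mathbb Z)^d$ or, when $d=1$, the interval $(0,1)$. A controller chooses actions $\alpha$ in a compact metric space $U$. The state has drift $b^\alpha$ and covariance $2A^\alpha$. The running reward is $f^\alpha$, the discount rate is $c^\alpha$, and the terminal reward is $g$. On the interval, the process stops at exit with no further reward. A randomized action $\pi$ costs $\lambda\KL(\pi\|\mu)$ per unit time, where $\mu$ is a fixed probability measure on $U$.

We let $t$ denote remaining time and write $z=(t,x)$ and $Ju=(u,Du,D^2u)$. For a jet $\xi=(\xi_0,\xi_1,\xi_2)$ set
\begin{gather*}
 h(z,\xi,\alpha)=A^\alpha:\xi_2+b^\alpha\cdot\xi_1-c^\alpha\xi_0+f^\alpha,\\
 H_\lambda(z,\xi)=\lambda\log\int_Ue^{h(z,\xi,\alpha)/\lambda}\,\mu(\dd\alpha),
 \qquad H_0(z,\xi)=\max_{\alpha\in U}h(z,\xi,\alpha).
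\end{gather*}
The Bellman equation is
\begin{equation}\label{eq:HJB}
 u_t=H_\lambda(z,Ju)\quad\text{in }Q,\qquad u(0,\cdot)=g,
\end{equation}
with zero lateral data on the interval.

Start from a function $u^0$ with these traces. If $\lambda>0$, the improved policy $\pi_n(z)$ is the probability measure proportional to $e^{h(z,Ju^n,\alpha)/\lambda}\mu(\dd\alpha)$. If $\lambda=0$, it is the point mass at any measurable maximizer of $h(z,Ju^n,\cdot)$. The next iterate has the prescribed traces and solves
\begin{equation}\label{eq:Howard}
 \partial_tu^{n+1}=\int_Uh(z,Ju^{n+1},\alpha)\,\pi_n(\dd\alpha)-\lambda\KL(\pi_n\|\mu),
\end{equation}
where the last term is omitted if $\lambda=0$. For $\lambda>0$ the right side equals
\[
 H_\lambda(z,Ju^n)+D_\xi H_\lambda(z,Ju^n)\cdot J(u^{n+1}-u^n),
\]
so \eqref{eq:Howard} is Newton's method. We write $\pi_*$ for the policy associated with the solution $u$.

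Put $|z|=\max\{|t|^{1/2},|x|\}$ and $Q_r(z_0)=\{|z-z_0|<r\}$, and let $Q_r=Q_r(0)$. The parabolic dilation is $r\cdot z=(r^2t,rx)$. We write $X_p=W^{2,1}_p(Q)$, and $\Hol^s$ denotes the parabolic H\"older space with order $s$ in $x$ and $s/2$ in $t$. Finally, $\norm{\pi-\pi'}_{\TV}=\sup_B|\pi(B)-\pi'(B)|$.

\begin{assumption}[The model problem]\label{ass:model}
Let $d=1$, let $\Omega$ be $\T$ or $(0,1)$, and let $U$ be $\{-1,0,1\}$ or $[-1,1]$, with the uniform probability measure $\mu$. For $0<\eta\le1/2$ take
\[
 A^\alpha=1+\eta\alpha,\qquad f^\alpha=f_\lambda-\eta|\alpha|,\qquad b^\alpha=c^\alpha=g=0.
\]
The constant $f_\lambda\in[0,\eta]$ is chosen so that $H_\lambda$ vanishes at the zero jet.
\end{assumption}

The solution of the model problem is $u=0$. At zero temperature the equation reads $u_t=u_{xx}+\eta(|u_{xx}|-1)^+$, so the policy switches where $|u_{xx}|=1$. We say that a smooth initial guess has a \emph{crossing} if $q_0=u^0_{xx}$ satisfies
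\begin{equation}\label{eq:crossing}
 |q_0|=1,\qquad\partial_xq_0=0,\qquad\partial_{xx}q_0>0,\qquad\partial_tq_0>0
\end{equation}
at some point of $Q$. The Jacobian of $(q_0,\partial_xq_0)$ is nonzero at such a point. Hence having a crossing is an open condition in $C^\infty(\overline Q)$.

\begin{theorem}[Failure of classical convergence]\label{thm:main}
Under Assumption~\ref{ass:model}, let $u^0\in C^\infty(\overline Q)$ have zero traces and a crossing. There are $\eta_0,c,C>0$ such that the following statements hold for every $n\ge1$ whenever
\[
 0<\eta\le\eta_0,\qquad0\le\lambda\le e^{-C/\eta}.
\]
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item Neither the Hessians nor the policies converge uniformly:
\[
 \norm{u^n_{xx}-u_{xx}}_{L^\infty(Q)}\ge1,\qquad
 \operatorname*{ess\,sup}_Q\norm{\pi_n-\pi_*}_{\TV}\ge\tfrac13.
\]
Moreover, $\norm{u^n}_{\Hol^{2+s}(Q)}\to\infty$ as $n\to\infty$, for every $s\in(0,1)$.
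\item If $\lambda>0$, then $\norm{u^n_{xx}}_{L^\infty(Q)}\ge c\lambda^{-c\eta}$. If $\lambda=0$, then $u^n\notin X_p$ for $p\ge C/\eta$.
\item The iterates converge in $X_2$, but not superlinearly, even in $L^1$:
\[
 \norm{u^n-u}_{X_2}\le C(2\eta)^n,\qquad\norm{u^n-u}_{L^1(Q)}\ge c\,e^{-Cn/\eta}.
\]
\end{enumerate}
The constants depend only on $T$ and $u^0$. They can be chosen uniformly for all initial guesses with zero traces in a $C^\infty$ neighborhood of $u^0$.
\end{theorem}

The converse holds for a much wider class of problems.

\begin{assumption}[H\"older data]\label{ass:holder}
Let $\Omega=\T^d$ and $A^\alpha=I+\eta E^\alpha$, where $\eta>0$ and $E^\alpha$ is symmetric with Frobenius norm at most one. The functions $E^\alpha,b^\alpha,c^\alpha,f^\alpha$ are continuous in $\alpha$, and their $\Hol^{1/2}(Q)$ norms are at most $K$. The initial guess satisfies $u^0(0,\cdot)=g$ and $\norm{u^0}_{\Hol^{5/2}(Q)}\le K$.
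\end{assumption}

\begin{theorem}[Quadratic convergence under logarithmic smallness]\label{thm:quadratic}
Under Assumption~\ref{ass:holder}, there is $c=c(d,T,K)>0$ with the following property. If
\[
 0<\lambda\le1,\qquad\eta\log(2/\lambda)\le c,
\]
then $u^n$ converges in $\Hol^{9/4}(Q)$ to the classical solution $u$ of \eqref{eq:HJB}. Moreover, with $C'$ independent of $n$,
\[
 \norm{u^{n+1}-u}_{\Hol^{9/4}}\le C'\norm{u^n-u}_{\Hol^{9/4}}^2,\qquad
 \sup_Q\norm{\pi_n-\pi_*}_{\TV}\le C'\norm{u^n-u}_{\Hol^{9/4}}.
\]
\end{theorem}

The model problem on $\T$ satisfies Assumption~\ref{ass:holder} with $K$ independent of $\eta$ and $\lambda$. The two theorems therefore give the following threshold.

\begin{corollary}[The critical temperature]
Consider the model problem on $\T$ and fix a smooth initial guess with a crossing. There are $0<c<C$ such that the following holds for all small $\eta$. The iterates converge quadratically in $\Hol^{9/4}$ if $e^{-c/\eta}\le\lambda\le1$, and their Hessians do not converge uniformly if $\lambda\le e^{-C/\eta}$.
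\end{corollary}

\section{Multiscale Estimates for Linear Policy Evaluation}\label{sec:linear}
In this section and the next, $d=1$. Let $\Gamma(t,x)=(4\pi t)^{-1/2}e^{-x^2/4t}\one_{\{t>0\}}$ and define
\[
 \K F=\partial_{xx}(\Gamma*F).
\]
The Fourier multiplier of $\K$ has modulus at most one, so $\K$ is a contraction on $L^2(\R^2)$. It commutes with translations and parabolic dilations. Off the support of $F$, it is given by convolution with $k=\Gamma_{xx}$. This kernel is smooth away from the origin and parabolically homogeneous of degree $-3$. Hence
\begin{equation}\label{eq:kernel}
 |k(\zeta)|\le C|\zeta|^{-3},\qquad
 |k(z-\zeta)-k(-\zeta)|\le C|z|\,|\zeta|^{-4}\quad\text{if }|\zeta|\ge2|z|.
\end{equation}

For $j\in\mathbb Z$ let
\[
 [F]_j=\Bigl(\frac1{|Q_{2^j}|}\int_{Q_{2^j}}F^2\Bigr)^{1/2}.
\]
If $\sum_{i\ge0}2^{-i}[F]_i<\infty$, define the potential renormalized at scale $2^j$ by
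\[
 \K_jF=\lim_{R\to\infty}\Bigl(\K(F\one_{Q_R})-\int_{Q_R\setminus Q_{2^j}}k(-\zeta)F(\zeta)\dd\zeta\Bigr).
\]

\begin{lemma}[Renormalized potentials]\label{lem:potential}
The limit exists in $L^2_{\rm loc}$. For every integer $l\ge0$,
\[
 [\K_jF]_{j+l}\le C_l\sum_{i\ge j}2^{j-i}[F]_i.
\]
\end{lemma}
\begin{proof}
By dilation we may take $j=0$. Put $B=Q_{2^{l+1}}$. For $z\in Q_{2^l}$,
\[
 \K_0F(z)=\K(F\one_B)(z)-\int_{B\setminus Q_1}k(-\zeta)F(\zeta)\dd\zeta
 +\int_{\R^2\setminus B}\bigl(k(z-\zeta)-k(-\zeta)\bigr)F(\zeta)\dd\zeta.
\]
The first two terms are bounded in $L^2(Q_{2^l})$ by $C_l[F]_{l+1}$. By \eqref{eq:kernel}, the shell $Q_{2^i}\setminus Q_{2^{i-1}}$ contributes at most $C_l2^{-i}[F]_i$ to the last term.
\end{proof}

The next lemma splits the Hessian of an evaluation into a constant and a small oscillation at each scale.

\begin{lemma}[The Hessian at a given scale]\label{lem:scales}
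Let $|\phi|\le1$ and $W=|\phi|+|\psi|$. Suppose that
\[
 q=\eta\K F,\qquad F=\phi q-\psi,
\]
and that $[F]_j+[W]_j=O(2^{-j})$ as $j\to\infty$. Define
\[
 m_j=\eta\int_{\R^2\setminus Q_{2^j}}k(-\zeta)F(\zeta)\dd\zeta,\qquad
 S_j=\sum_{i\ge j}2^{(j-i)/2}(1+|m_i|)[W]_i.
\]
Then $q=m_j+\eta\K_jF$, and $m_j\to0$ as $j\to\infty$. If $\eta$ is below an absolute constant, then for every $j$,
\begin{equation}\label{eq:scales}
 [F]_j\le2S_j,\qquad[q-m_j]_j+|m_{j-1}-m_j|\le C\eta S_j.
\end{equation}
\end{lemma}
\begin{proof}
The first two statements follow from the definitions, \eqref{eq:kernel}, and the decay of $[F]_j$. The kernel bound and Lemma~\ref{lem:potential} also give
\begin{equation}\label{eq:osc}
 [q-m_j]_j+|m_{j-1}-m_j|\le C\eta\sum_{i\ge j}2^{j-i}[F]_i.
\end{equation}
Since $F=\phi(q-m_i)+\phi m_i-\psi$, we have
\[
 [F]_i\le[q-m_i]_i+(1+|m_i|)[W]_i.
\]
Multiply this by $2^{(j-i)/2}$, sum over $i\ge j$, and use \eqref{eq:osc}. The finite sum $\Sigma_j=\sum_{i\ge j}2^{(j-i)/2}[F]_i$ then satisfies $\Sigma_j\le C\eta\Sigma_j+S_j$. Thus $\Sigma_j\le2S_j$ for small $\eta$, and \eqref{eq:scales} follows.
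\end{proof}

We now compute the response to a policy that switches across a parabola. Fix $L\ge4$. For $\beta\in[1/L,L]$ and $\sigma\in\{-1,1\}$ put
\begin{equation}\label{eq:chi}
 P(t,x)=t+\beta x^2,\qquad
 \chi=\begin{cases}\one_{\{P>0\}},&\sigma=1,\\-\one_{\{P<0\}},&\sigma=-1.\end{cases}
\end{equation}
Both $\{P>0\}$ and $\{P<0\}$ are invariant under parabolic dilations.

\begin{lemma}[The potential of a parabola]\label{lem:parabola}
Let $\gamma=(\pi\beta)^{-1/2}e^{-1/(4\beta)}>0$. For $0<\rho<R$,
\begin{equation}\label{eq:gamma}
 \int_{Q_R\setminus Q_\rho}k(-\zeta)\chi(\zeta)\dd\zeta=\gamma\log(R/\rho).
\end{equation}
The function $\Psi=\K_0\chi$ is even in $x$ and solves the heat equation off $\{P=0\}$. For $t\ne0$,
\begin{equation}\label{eq:axis}
 \Psi(t,0)=\Psi(\operatorname{sgn}t,0)-\frac\gamma2\log|t|,\qquad
 \Psi_t(t,0)=\Psi_{xx}(t,0)=-\frac\gamma{2t}.
\end{equation}
On $Q_R\cap\{|P|\ge1/R\}$, $\Psi$ and each of its derivatives are bounded in terms of $R$ and $L$.
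\end{lemma}
\begin{proof}
The measure $k(-\zeta)\chi(\zeta)\dd\zeta$ is invariant under dilations and is carried by negative times. Write $\zeta=(-s,y)$ and integrate along the dilation orbits. This shows that the integral in \eqref{eq:gamma} equals the integral over the slab $\rho^2<s<R^2$. Since $\int_\R\Gamma_{xx}(s,y)\dd y=0$, both choices of $\sigma$ give
\[
 \int_\R\Gamma_{xx}(s,y)\chi(-s,y)\dd y
 =\int_{\beta y^2>s}\Gamma_{xx}(s,y)\dd y
 =-2\Gamma_x\bigl(s,\sqrt{s/\beta}\bigr)=\frac\gamma{2s}.
\]
This proves \eqref{eq:gamma}.

It follows that $\Psi=\lim_{R\to\infty}(\K(\chi\one_{Q_R})-\gamma\log R)$. Therefore $\Psi$ is even in $x$, and $\Psi(\rho\cdot z)=\Psi(z)-\gamma\log\rho$. Also $\Psi_t-\Psi_{xx}=\chi_{xx}$ in distributions, and the right side vanishes off the parabola. These facts give \eqref{eq:axis}. The bounds follow from Lemma~\ref{lem:potential} and interior estimates for the heat equation.
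\end{proof}

\section{Reproduction of Tips and Failure of Classical Convergence}\label{sec:failure}
Assumption~\ref{ass:model} is in force throughout this section. We first write the iteration as an equation for the Hessians. We then show that one step turns a tip into a smaller tip.

\subsection{The Equation for the Hessians}
Put $\tau=\lambda/\eta$ and $\eps=\tau^{1/6}$. As a function of $q=u_{xx}$, the Hamiltonian is $q+\eta\Phi(q)$. For $\lambda>0$,
\[
 \Phi(q)=\tau\log\frac{Z(q)}{Z(0)},\qquad Z(q)=\int_Ue^{(\alpha q-|\alpha|)/\tau}\mu(\dd\alpha).
\]
For $\lambda=0$, $\Phi$ equals $\bar\Phi(q)=(|q|-1)^+$. Define
\begin{equation}\label{eq:phipsi}
 q_n=u^n_{xx},\qquad\phi_n=\int_U\alpha\,\pi_n(\dd\alpha),\qquad\psi_n=\phi_nq_n-\Phi(q_n).
\end{equation}
Then $\phi_n$ is a subgradient of $\Phi$ at $q_n$, and \eqref{eq:Howard} becomes
\begin{equation}\label{eq:eval}
 (\partial_t-\partial_{xx})u^{n+1}=\eta F_n,\qquad F_n=\phi_nq_{n+1}-\psi_n.
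\end{equation}
The function $\Phi$ is even, convex, $1$-Lipschitz, and zero at the origin. Hence
\begin{equation}\label{eq:basic}
 |\phi_n|\le1,\qquad0\le\psi_n\le|q_n|.
\end{equation}

For $w\in X_2$ with zero traces, testing by $-w_{xx}$ gives $\norm{w_{xx}}_{L^2(Q)}\le\norm{w_t-w_{xx}}_{L^2(Q)}$. A Neumann series therefore solves \eqref{eq:eval} uniquely in $X_2$. Moreover, $\norm{q_{n+1}}_2\le\eta(\norm{q_{n+1}}_2+\norm{q_n}_2)$, so
\begin{equation}\label{eq:upper}
 \norm{q_n}_{L^2(Q)}\le(2\eta)^n\norm{q_0}_{L^2(Q)},\qquad\norm{u^n}_{X_2}\le C(2\eta)^n.
\end{equation}

We extend these functions to $\R^2$. On $\T$ we use periodicity. On $(0,1)$ we reflect $u^n,q_n,\psi_n$ oddly and $\phi_n$ evenly, and then extend with period two. For $t\notin(0,T)$ we set $\phi_n=\psi_n=0$. Duhamel's formula gives
\begin{equation}\label{eq:integral}
 q_{n+1}=\eta\K F_n,
\end{equation}
and we use this identity to define $q_{n+1}$ for $t\notin(0,T)$. Put $W_n=|\phi_n|+|\psi_n|$. The functions $F_n$ and $W_n$ are periodic, locally square integrable, and supported in a bounded time strip. Thus Lemma~\ref{lem:scales} applies to \eqref{eq:integral} after any translation and dilation.

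\begin{lemma}[The policy away from the switching levels]\label{lem:policy}
Let $\eps$ be below an absolute constant, and let
\[
 I_\eps=\bigl\{q:\ |q|\le2,\ \bigl||q|-1\bigr|>\eps\bigr\}.
\]
On $I_\eps$, the functions
\[
 \Phi'(q)-\operatorname{sgn}(q)\one_{\{|q|>1\}}\qquad\text{and}\qquad
 q\Phi'(q)-\Phi(q)-\one_{\{|q|>1\}}
\]
and their first three derivatives are bounded by $\eps/2$. If $m$ and $\delta>0$ are constants with $|m|\le1-\delta$ and $\delta\ge2\eps$, then
\begin{equation}\label{eq:key}
 W_n\le\eps|m|+\frac5\delta|q_n-m|\qquad\text{a.e. in }\R^2\quad(n\ge1).
\end{equation}
\end{lemma}
\begin{proof}
The first assertion is immediate for $\lambda=0$. For $\lambda>0$ and the two action sets, respectively,
\[
 3Z(q)=1+e^{(q-1)/\tau}+e^{-(q+1)/\tau},\qquad
 \frac2\tau Z(q)=\frac{e^{(q-1)/\tau}-1}{q-1}+\frac{1-e^{-(q+1)/\tau}}{q+1}.
\]
On $I_\eps$ we may discard terms whose derivatives of order at most four are $O(e^{-1/\eps})$. Then $\Phi-\bar\Phi$ is zero in the first case. In the second case it is $-\tau\log(1-q^2)$ for $|q|<1$ and $-\tau\log(2|q|-2)$ for $|q|>1$. In both cases its derivatives of order at most four are $O(\tau\eps^{-4})=O(\eps^2)$. This proves the first assertion.

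If $|q_n|<1-\eps$, the first assertion and $\Phi(0)=\Phi'(0)=0$ give $W_n\le\eps|q_n|\le\eps|m|+|q_n-m|$. Otherwise $|q_n-m|\ge\delta/2$, and \eqref{eq:basic} gives
\[
 W_n\le1+|q_n|\le2+|q_n-m|\le\frac5\delta|q_n-m|.
\]
These bounds are unaffected by the reflections, and they are trivial for $t\notin(0,T)$.
\end{proof}

\subsection{One Step of the Cascade}
The following definition has two parts. The first prescribes the switching curve near one point. The second bounds the total effect of the policy at larger scales, without prescribing its geometry.

\begin{definition}[Tips]\label{def:tip}
Fix $L\ge4$. Let $\sigma\in\{-1,1\}$ and $Q_r(z_0)\subset Q$. The iterate $u^n$ has a \emph{tip} of sign $\sigma$ and size $r$ at $z_0$ if the following conditions hold after composing $q_n$ and $W_n$ with $z\mapsto z_0+r\cdot z$.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item On $Q_1$ we have $q_n=\sigma+\kappa\,(t+\beta x^2+\mathcal E)$, where
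\[
 \eta^2\le\kappa\le1,\qquad L^{-1}\le\beta\le L,\qquad
 \norm{\mathcal E}_{\Hol^{5/2}(Q_1)}\le1,\qquad|\mathcal E(z)|\le|z|^{5/2}.
\]
\item $\displaystyle\sum_{j\ge0}2^{\eta j}[W_n]_j\le\eta^{-1/2}$.
\end{enumerate}
\end{definition}

\begin{proposition}[Reproduction of a tip]\label{prop:tip}
There are $\eta_0,c,C,C_1>0$, depending only on $L$, with the following property. Let $\eta\le\eta_0$ and $\eps\le e^{-C_1/\eta}$. If $u^n$ has a tip of sign $\sigma$ and size $r$ at $z_0$, then $u^{n+1}$ has a tip of sign $-\sigma$ and size $r'\ge e^{-C/\eta}r$ at a point of $Q_r(z_0)$. Moreover, in the coordinates of the tip of $u^n$,
\begin{equation}\label{eq:growth}
 [q_{n+1}]_j\ge c\,2^{c\eta|j|}-1\qquad\text{whenever }2^j\le\eta^4\text{ and }\eta^44^j>\eps.
\end{equation}
\end{proposition}
\begin{proof}
Work in the coordinates of the tip. Write $q=q_{n+1}$, $\phi=\phi_n$, $\psi=\psi_n$, and $F=F_n$. Let $m_j$ and $S_j$ be as in Lemma~\ref{lem:scales}, and let $P$, $\chi$, $\gamma$, $\Psi$ be as in \eqref{eq:chi} and Lemma~\ref{lem:parabola}. All constants depend only on $L$, and $\eta$ is as small as needed. The constant $C_1$ is fixed in Step 2, and no other constant depends on it. In particular we may assume $\eps<\eta^{13}$.

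Let $j_0$ be the largest integer with $2^{j_0}\le\eta^4$. By (a) and \eqref{eq:basic}, $W_n\le C$ on $Q_1$. Together with (b), this gives
\[
 N:=\sum_{j\ge j_0}2^{\eta j}[W_n]_j\le\eta^{-1/2}+C|j_0|\le2\eta^{-1/2}.
\]
Note also that $2^{-\eta j_0}\le2$.

\medskip\noindent\emph{Step 1: the large scales.}
Let $m^*=\sup_{j\ge j_0}|m_j|$, which is finite. Exchanging the order of summation in the definition of $S_j$ gives
\[
 \sum_{j\ge j_0}2^{\eta j}S_j\le C(1+m^*)N.
\]
By \eqref{eq:scales}, $|m_j|\le C\eta\sum_{i>j}S_i$. Hence $m^*\le C\eta^{1/2}(1+m^*)$, and so
\begin{equation}\label{eq:outermean}
 m^*\le C\eta^{1/2},\qquad[F]_j\le C\eta^{-1/2}\quad(j\ge j_0).
\end{equation}
Using $\sum_{j<i}2^{\eta j}\le C\eta^{-1}2^{\eta i}$, we also obtain
\[
 \sum_{j\ge j_0}2^{\eta j}|m_j|\le CN,\qquad\sum_{j\ge j_0}2^{\eta j}[q-m_j]_j\le C\eta N.
\]
Apply \eqref{eq:key} to $u^{n+1}$ on $Q_{2^j}$, with $m=m_j$ and $\delta=1/2$. This yields
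\begin{equation}\label{eq:outer}
 \sum_{j\ge j_0}2^{\eta j}[W_{n+1}]_j\le C(\eps+\eta)N\le1.
\end{equation}

\medskip\noindent\emph{Step 2: growth from scale to scale.}
Call $j\le j_0$ admissible if $\eta^44^j>\eps$. Fix such a $j$ and put $\rho=2^j$. On $Q_\rho$ we have $|\mathcal E|\le\eta^2\rho^2$. The set $\{|P|<2\eta^2\rho^2\}$ occupies at most a fraction $2\eta^2$ of $Q_\rho$. Outside this set, $q_n-\sigma$ has the sign of $P$, and
\[
 \eps<\eta^4\rho^2\le|q_n-\sigma|\le\tfrac12.
\]
There Lemma~\ref{lem:policy} gives $|\phi-\chi|+|\psi-\sigma\chi|\le\eps$. Since $\phi$ and $\psi$ are bounded on $Q_1$,
\begin{equation}\label{eq:model}
 [\phi-\chi]_j+[\psi-\sigma\chi]_j\le C\eta.
\end{equation}

Set $y_j=1-\sigma m_j$, so that $m_j-\sigma=-\sigma y_j$. By \eqref{eq:outermean}, $y_{j_0}=1+O(\eta^{1/2})$. Suppose that $j$ is admissible and that $y_{j_0}\le y_{j_0-1}\le\dots\le y_j$. Then $1+|m_i|\le Cy_j$ for all $i\ge j$. Splitting the sum for $S_j$ at $i=0$ gives
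\[
 S_j\le Cy_j\bigl(1+2^{j/2}\eta^{-1/2}\bigr)\le Cy_j.
\]
Now write
\[
 F-(m_j-\sigma)\chi=\phi\,(q-m_j)+m_j(\phi-\chi)-(\psi-\sigma\chi).
\]
From \eqref{eq:scales} and \eqref{eq:model} we get
\begin{equation}\label{eq:source}
 [q-m_j]_j+[F-(m_j-\sigma)\chi]_j\le C\eta y_j.
\end{equation}
By \eqref{eq:kernel}, \eqref{eq:gamma}, and \eqref{eq:source},
\[
 m_{j-1}-m_j=\eta\int_{Q_{2^j}\setminus Q_{2^{j-1}}}k(-\zeta)F(\zeta)\dd\zeta
 =\eta\gamma(m_j-\sigma)\log2+O(\eta^2y_j).
\]
Since $\gamma$ lies between two positive constants, it follows that
\begin{equation}\label{eq:recursion}
 (1+c\eta)y_j\le y_{j-1}\le(1+C\eta)y_j.
\end{equation}
In particular the monotonicity assumption passes from $j$ to $j-1$. By induction, \eqref{eq:source} and \eqref{eq:recursion} hold for every admissible $j$. Since $[q]_j\ge y_j-1-C\eta y_j$, this proves \eqref{eq:growth}.

The recursion \eqref{eq:recursion} needs at most $C/\eta$ steps to pass from $y_{j_0}$ to a value of at least $2$. Choose $C_0=C_0(L)$ so that $|j_0|$ plus this number of steps is at most $C_0/\eta$, and put $C_1=2C_0$. Then every $j$ with $-C_0/\eta\le j\le j_0$ is admissible. Let $j_1$ be the largest index below $j_0$ with $y_{j_1}\ge2$. We have
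\begin{equation}\label{eq:jone}
 j_0-j_1\ge c/\eta,\qquad|j_1|\le C_0/\eta,\qquad m_{j_1}=-\sigma+O(\eta).
\end{equation}
Thus at scale $2^{j_1}$ the new Hessian has reached the opposite switching level.

We next bound the new policy on the intermediate scales. For $j_1+2\le j\le j_0$, the inequality $y_{j_1+1}<2$ and \eqref{eq:recursion} give
\[
 |m_j|\le1-\min\{\tfrac12,\ c\eta(j-j_1)\}.
\]
Hence \eqref{eq:key} and \eqref{eq:source} imply
\[
 [W_{n+1}]_j\le\eps+C\eta+\frac C{j-j_1}.
\]
For $j=j_1$ and $j=j_1+1$, we have $[W_{n+1}]_j\le1+[q]_j\le C$. Since $2^{-\eta j_1}\le C$, these bounds and \eqref{eq:outer} give
\begin{equation}\label{eq:newb}
 \sum_{j\ge j_1}2^{\eta(j-j_1)}[W_{n+1}]_j\le C\log(1/\eta).
\end{equation}

\medskip\noindent\emph{Step 3: the profile at the scale $2^{j_1}$.}
Dilate once more, so that $Q_{2^{j_1}}$ becomes $Q_1$, and keep the same letters. This leaves $\chi$ unchanged. With $m=m_{j_1}$, Lemma~\ref{lem:scales} gives
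\[
 q=\hat q+\eta w,\qquad\hat q=m+\eta(m-\sigma)\Psi,\qquad w=\K_0\bigl(F-(m-\sigma)\chi\bigr).
\]
By \eqref{eq:source} and \eqref{eq:recursion},
\[
 [F-(m-\sigma)\chi]_i\le C\eta(1+i)\qquad\text{for }0\le i\le j_0-j_1.
\]
For larger $i$, the left side is at most $C\eta^{-1/2}$ by \eqref{eq:outermean}. Since $j_0-j_1\ge c/\eta$, Lemma~\ref{lem:potential} yields
\begin{equation}\label{eq:wLtwo}
 [w]_l\le C_l\eta\qquad(l\ge0).
\end{equation}

By \eqref{eq:axis}, there is a unique $t_*$ with $\sigma t_*>0$ and $\hat q(t_*,0)=-\sigma$. Because $m+\sigma=O(\eta)$, we have $\Psi(t_*,0)=O(1)$, and therefore $c\le|t_*|\le C$. At $z_*=(t_*,0)$,
\begin{equation}\label{eq:omega}
 \hat q_x=0,\qquad\hat q_t=\hat q_{xx}=\eta\omega,\qquad
 \omega=\frac{\gamma\,y_{j_1}}{2|t_*|}\in[c,C].
\end{equation}
The sign of $t_*$ was chosen to make $\omega$ positive. Thus the new tip will follow the old one in time if $\sigma=1$, and precede it if $\sigma=-1$.

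Choose $\rho=\rho(L)>0$ such that $|P|\ge c$ on $B=Q_{2\rho}(z_*)$. Then $\chi$ is constant on $B$. Condition (a) gives, on $B$,
\[
 q_n=\sigma+\kappa4^{j_1}\bigl(P+O(2^{j_1/2})\bigr),\qquad\norm{q_n}_{\Hol^{5/2}(B)}\le C.
\]
Since $c\kappa4^{j_1}\ge c\eta^24^{j_1}>2\eps$, the function $q_n$ maps $B$ into one component of $I_\eps$. By Lemma~\ref{lem:policy},
\begin{equation}\label{eq:coeff}
 \norm{\phi-\chi}_{\Hol^{5/2}(B)}+\norm{\psi-\sigma\chi}_{\Hol^{5/2}(B)}\le C\eps.
\end{equation}

In particular, \eqref{eq:eval} has $\Hol^{5/2}$ coefficients in $B$, so interior regularity gives $q\in\Hol^{5/2}_{\rm loc}(B)$. Differentiate \eqref{eq:eval} twice in $x$ and use that $\hat q$ solves the heat equation in $B$. We obtain
\[
 w_t-\bigl((1+\eta\phi)w\bigr)_{xx}=(\phi\hat q-\psi)_{xx}\qquad\text{in }B.
\]
By \eqref{eq:coeff}, the left side is a uniformly parabolic operator with coefficients bounded in $\Hol^{1/2}(B)$. The right side is $\chi\hat q_{xx}+O(\eps)$, so its $\Hol^{1/2}(B)$ norm is at most $C\eta$. The interior Schauder estimate \cite[Chapter IV]{LSU} bounds the $\Hol^{5/2}$ norm of $w$ on a smaller cylinder by this norm and $\norm w_{L^2(B)}$. With \eqref{eq:wLtwo}, it gives
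\begin{equation}\label{eq:wHolder}
 \norm w_{\Hol^{5/2}(Q_\rho(z_*))}\le C\eta.
\end{equation}

\medskip\noindent\emph{Step 4: the new tip.}
Put
\[
 V=\frac{q+\sigma}\eta=(m-\sigma)\bigl(\Psi-\Psi(z_*)\bigr)+w.
\]
Then $\norm V_{\Hol^{5/2}(Q_\rho(z_*))}\le C$. By \eqref{eq:omega} and \eqref{eq:wHolder}, we can decrease $\rho$, depending only on $L$, so that
\[
 \tfrac34\omega\le V_t\le\tfrac54\omega,\qquad\tfrac34\omega\le V_{xx}\le\tfrac54\omega\qquad\text{in }Q_\rho(z_*).
\]
We also have $V(z_*)=O(\eta)$. Since $\Psi$ is even in $x$, we have $V_x(t,0)=O(\eta)$ as well.

For $|t-t_*|\le\rho^2/2$, the function $V(t,\cdot)$ therefore has a unique critical point $x(t)=O(\eta)$ in $(-\rho,\rho)$, and $x(t)$ is continuous. The value $V(t,x(t))=V(t,0)+O(\eta^2)$ is negative at $t_*-\rho^2/2$ and positive at $t_*+\rho^2/2$. Hence there is a point $z'$ on this curve with $V(z')=V_x(z')=0$.

The parabolic Taylor formula at $z'$ gives
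\[
 q(z'+z)=-\sigma+\eta V_t(z')\bigl(t+\beta'x^2+\mathcal E'(z)\bigr),\qquad
 \beta'=\frac{V_{xx}(z')}{2V_t(z')}\in\Bigl[\frac3{10},\frac56\Bigr].
\]
Here $\mathcal E'$ is bounded in $\Hol^{5/2}$ and vanishes at the origin together with $\mathcal E'_x$, $\mathcal E'_{xx}$, and $\mathcal E'_t$. Dilating by a small constant $\rho'=\rho'(L)$ replaces $\mathcal E'$ by $(\rho')^{-2}\mathcal E'(\rho'\cdot z)$. This function has norm at most $C\sqrt{\rho'}$ and is bounded by $C\sqrt{\rho'}\,|z|^{5/2}$. So (a) holds with sign $-\sigma$ and with
\[
 \kappa'=\eta V_t(z')(\rho')^2\in[\eta^2,1].
\]

Finally, there is a fixed integer $l$ such that $Q_{2^i\rho'}(z')\subset Q_{2^{i+l}}$ for all $i\ge0$, and the volumes of these two cylinders are comparable. By \eqref{eq:newb}, the sum in (b) for the new tip is at most $C\log(1/\eta)\le\eta^{-1/2}$. In the original variables the new tip has size $r'=\rho'2^{j_1}r\ge e^{-C/\eta}r$. Its cylinder lies in $Q_r(z_0)$ because $j_1+l\le0$.
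\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $z_0$ be a crossing and put $\sigma_0=q_0(z_0)$. Choose $L\ge4$ so that $\partial_{xx}q_0/(2\partial_tq_0)$, evaluated at $z_0$, lies in $(1/L,L)$. By Taylor's formula, condition (a) holds for a small fixed size $r_0$ and all small $\eta$, with $\kappa=r_0^2\,\partial_tq_0(z_0)$. The function $W_0$ is bounded and supported in a time strip. Hence $[W_0]_j\le C2^{-j}$ for $j\ge0$, and (b) holds for small $\eta$. These choices are uniform in a neighborhood of $u^0$.

If $\lambda\le e^{-7C_1/\eta}$ and $\eta$ is small, then $\eps\le e^{-C_1/\eta}$. By Proposition~\ref{prop:tip} and induction, every $u^n$ has a tip at a point $z_n$, with sign $\sigma_n=(-1)^n\sigma_0$ and size $r_n\ge r_0e^{-Cn/\eta}$.

(i) The function $q_n$ is continuous near $z_n$, and $|q_n(z_n)|=1$. This gives the first inequality. In the coordinates of the tip, consider the point $(\sigma_n\eta^8,0)$. Near it, (a) gives $1+\eps<|q_n|\le2$, so Lemma~\ref{lem:policy} gives $|\phi_n|\ge1-\eps$. The policy $\pi_*$ has mean action zero. Therefore
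\[
 2\norm{\pi_n-\pi_*}_{\TV}\ge|\phi_n|\ge\tfrac23
\]
on a set of positive measure.

Suppose that the $\Hol^s$ norms of $q_n$ were bounded along a subsequence. Then $|q_n|\ge1/2$ would hold on sets of measure bounded below. This contradicts \eqref{eq:upper}.

(ii) Apply \eqref{eq:growth} at the tip of $u^{n-1}$. If $\lambda>0$, choose the smallest admissible $j$, for which $4^j\le4\eps\eta^{-4}$. After decreasing $c$, this gives $\norm{q_n}_{L^\infty(Q)}\ge c\lambda^{-c\eta}-1$. The term $-1$ is removed by using (i) and halving the prefactor.

If $\lambda=0$, every $j\le j_0$ is admissible. A function in $L^p$ with $p\ge2$ satisfies $[q_n]_j=O(2^{3|j|/p})$ as $j\to-\infty$. This is incompatible with \eqref{eq:growth} when $3/p<c\eta$.

(iii) The upper bound is \eqref{eq:upper}. By (a), there is $\rho=\rho(L)$ such that $\sigma_nq_n\ge1/2$ on $Q_{\rho r_n}(z_n)$. Test this inequality against a nonnegative bump function adapted to the cylinder, and integrate by parts twice in $x$. We obtain
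\[
 c\,r_n^3\le Cr_n^{-2}\norm{u^n}_{L^1(Q)}.
\]
The lower bound now follows from $r_n\ge r_0e^{-Cn/\eta}$.
\end{proof}

\section{Quadratic Convergence above the Threshold}\label{sec:quadratic}
One step of the iteration can multiply a H\"older norm by roughly $1/\lambda$. At the same time it contracts the residual in $L^p$, with $p$ of order $1/\eta$. When the two estimates are interpolated, the H\"older norm enters only with an exponent of order $\eta$. This is the source of the condition on $\eta\log(2/\lambda)$.

We use two classical facts about functions $w$ on $(0,T)\times\T^d$ with $w(0,\cdot)=0$. The first is the global Schauder estimate \cite[Chapter IV]{LSU}. The second is the Calder\'on--Zygmund estimate
\begin{equation}\label{eq:CZ}
 \norm{D^2w}_p\le C_d\,p\,\norm{(\partial_t-\Delta)w}_p,\qquad2\le p<\infty.
\end{equation}
The linear growth in $p$ follows from the $L^2$ and weak $L^1$ bounds for parabolic singular integrals \cite{FR}, by Marcinkiewicz interpolation and duality.

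\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
Unprimed constants depend only on $d,T,K$. Primed constants may also depend on $\eta$ and $\lambda$. By decreasing $c$, we may take $\eta$ as small as needed.

Write $H_\lambda(z,\xi)=\operatorname{tr}\xi_2+G(z,\xi)$. The gradient $D_\xi G$ is a Gibbs average of $(-c^\alpha,b^\alpha,\eta E^\alpha)$. Hence
\[
 |D_\xi G\cdot Jw|\le\mathcal Nw:=\eta|D^2w|+K(|Dw|+|w|).
\]
If $h$ changes by at most $\theta$, uniformly in $\alpha$, then $H_\lambda$ changes by at most $\theta$. The Gibbs measure changes by at most $C\theta/\lambda$ in total variation. It follows that
\begin{equation}\label{eq:Gbounds}
\begin{split}
 &|G(z,\xi)-G(z',\xi')|+\lambda|D_\xi G(z,\xi)-D_\xi G(z',\xi')|\\
 &\qquad\le C\bigl((1+|\xi|)|z-z'|^{1/2}+|\xi-\xi'|\bigr).
\end{split}
\end{equation}
By Schauder theory, every iterate belongs to $\Hol^{5/2}$. Put
\[
 \delta_n=u^{n+1}-u^n,\qquad R_n=H_\lambda(z,Ju^n)-\partial_tu^n,\qquad\Lambda_n=D_\xi G(z,Ju^n).
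\]
The Newton form of \eqref{eq:Howard} gives $\delta_n(0,\cdot)=0$ and
\begin{gather}
 (\partial_t-\Delta)\delta_n=\Lambda_n\cdot J\delta_n+R_n,\label{eq:increment}\\
 R_{n+1}=G(z,Ju^{n+1})-G(z,Ju^n)-\Lambda_n\cdot J\delta_n.\notag
\end{gather}
In particular,
\begin{equation}\label{eq:remainder}
 |R_{n+1}|\le\min\bigl\{2\mathcal N\delta_n,\ C\lambda^{-1}|J\delta_n|^2\bigr\}.
\end{equation}

\medskip\noindent\emph{Step 1: contraction in $L^p$.}
For $\nu\ge1$ let $\norm v_{p,\nu}=\norm{e^{-\nu t}v}_p$. Suppose that $w(0,\cdot)=0$ and $(\partial_t-\Delta)w=v$. Young's inequality for the heat kernel gives
\[
 \nu\norm w_{p,\nu}+\nu^{1/2}\norm{Dw}_{p,\nu}\le C_d\norm v_{p,\nu}.
\]
Applying \eqref{eq:CZ} to $e^{-\nu t}w$ then gives $\norm{D^2w}_{p,\nu}\le C_d\,p\norm v_{p,\nu}$. We can therefore fix $\nu=\nu(d,K)$ and $p=c_1/\eta$, with $c_1=c_1(d)>0$, so that
\[
 \norm{\mathcal Nw}_{p,\nu}\le\tfrac19\norm v_{p,\nu}.
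\]
By \eqref{eq:increment}, $\norm{(\partial_t-\Delta)\delta_n}_{p,\nu}\le\frac98\norm{R_n}_{p,\nu}$. By \eqref{eq:remainder}, $\norm{R_{n+1}}_{p,\nu}\le\frac14\norm{R_n}_{p,\nu}$. Consequently
\begin{equation}\label{eq:Lp}
 \norm{J\delta_n}_p\le C\eta^{-1}\norm{R_n}_p\le C\eta^{-1}4^{-n}.
\end{equation}

\medskip\noindent\emph{Step 2: growth of the H\"older norms.}
Let $Y_n=1+\norm{u^n}_{\Hol^{5/2}}$ and $s_n=\norm{J\delta_n}_\infty$. By \eqref{eq:Gbounds},
\[
 \norm{R_n}_{\Hol^{1/2}}\le CY_n,\qquad\norm{\Lambda_n}_{\Hol^{1/2}}\le C\lambda^{-1}Y_n.
\]
Apply the Schauder estimate for the heat operator to \eqref{eq:increment}. With the product rule, it gives
\[
 \norm{\delta_n}_{\Hol^{5/2}}\le C\bigl(\eta\norm{\delta_n}_{\Hol^{5/2}}+\norm{\delta_n}_{\Hol^{3/2}}
 +\lambda^{-1}Y_ns_n+Y_n\bigr).
\]
The first term is absorbed because $\eta$ is small. The second is absorbed by interpolation between $\Hol^{5/2}$ and $L^\infty$. Thus
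\begin{equation}\label{eq:Holdergrowth}
 \norm{\delta_n}_{\Hol^{5/2}}\le C\lambda^{-1}Y_n(1+s_n).
\end{equation}

\medskip\noindent\emph{Step 3: interpolation.}
For small $\rho$, averaging over $Q\cap Q_\rho(z)$ gives
\[
 \norm v_\infty\le\rho^{1/2}\norm v_{\Hol^{1/2}}+C\rho^{-(d+2)/p}\norm v_p.
\]
Use this for $v=J\delta_n$ with $\rho^{1/2}=c_2\lambda2^{-n}/Y_n$. If $c_2=c_2(d,T,K)$ is small, then \eqref{eq:Holdergrowth} bounds the first term by $2^{-n-1}(1+s_n)$. With \eqref{eq:Lp} we obtain
\begin{equation}\label{eq:sn}
 s_n\le2^{-n}+C\eta^{-1}4^{-n}\Bigl(\frac{2^nY_n}\lambda\Bigr)^{\vartheta},\qquad
 \vartheta=\frac{2(d+2)}{c_1}\,\eta.
\end{equation}

Put $\Theta=\lambda^{-1}\eta^{-2}$. The hypothesis $\eta\log(2/\lambda)\le c$, with $c$ small, ensures that $(2\Theta)^\vartheta\le2$. We claim that
\begin{equation}\label{eq:bootstrap}
 Y_n\le Y_0\Theta^n,\qquad s_n\le C\eta^{-1}2^{-n}\qquad(n\ge0).
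\end{equation}
By \eqref{eq:sn}, the first inequality at step $n$ implies the second, with a constant independent of $n$. Then \eqref{eq:Holdergrowth} gives
\[
 Y_{n+1}\le(1+C\lambda^{-1}\eta^{-1})Y_n\le\Theta Y_n
\]
for small $\eta$. This proves the claim by induction.

\medskip\noindent\emph{Step 4: the quadratic regime.}
By \eqref{eq:remainder}, \eqref{eq:Lp}, and \eqref{eq:bootstrap},
\[
 \norm{R_{n+1}}_p\le C\lambda^{-1}s_n\norm{J\delta_n}_p\le C'2^{-n}\norm{R_n}_p.
\]
Hence $\norm{\delta_n}_p$ decays faster than every geometric sequence, while $\norm{\delta_n}_{\Hol^{5/2}}$ grows at most geometrically. Interpolation gives $\sum_n\norm{\delta_n}_{\Hol^{9/4}}<\infty$. So $u^n$ has a limit $u$ in $\Hol^{9/4}$. Since $R_n\to0$, this limit solves \eqref{eq:HJB}. The classical solution is unique by the maximum principle.

The rest is the usual local argument, as in \cite{GGKTZ}. The error $e_n=u-u^n$ satisfies
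\[
 (\partial_t-\Delta)e_{n+1}-\Lambda_n\cdot Je_{n+1}
 =\int_0^1(1-s)\,D^2_\xi G(z,Ju^n+sJe_n)[Je_n,Je_n]\dd s.
\]
The jets $Ju^n$ are now known to be bounded in $\Hol^{1/4}$. Therefore $\Lambda_n$ and the Hessians of $G$ in this formula are bounded in $\Hol^{1/4}$, uniformly in $n$. The Schauder estimate gives $\norm{e_{n+1}}_{\Hol^{9/4}}\le C'\norm{e_n}_{\Hol^{9/4}}^2$. Finally, $\norm{\pi_n-\pi_*}_{\TV}\le C\lambda^{-1}|Je_n|$ at every point.
\end{proof}

\section{Examples}\label{sec:examples}
The first example gives an explicit initial guess. The others show that the failure persists under several natural restrictions.

\begin{example}[An explicit analytic initial guess]\label{ex:explicit}
On $\T$ or on $(0,1)$, let
\[
 v(t,x)=\frac2{\pi^2}\sin\Bigl(\frac{\pi t}T\Bigr)\sin(\pi x).
\]
Then $v$ has zero traces, and $v_{xx}=-2\sin(\pi t/T)\sin(\pi x)$ satisfies \eqref{eq:crossing} at $(5T/6,1/2)$. Theorem~\ref{thm:main} applies to $u^0=v$ for every horizon $T$, however short.
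\end{example}

\begin{example}[The zero initial guess]
Keep $v$ from Example~\ref{ex:explicit}, and replace the running reward of the model by $f^\alpha+A^\alpha v_{xx}-v_t$. The Howard sequence of the new problem, started from zero, is $u^n-v$, and its policies are again $\pi_n$. The solution is $-v$. Thus classical convergence also fails from the standard initial guess, with zero terminal reward and a running reward analytic in $(t,x)$.
\end{example}

\begin{example}[Any temperature and any dimension]
Multiplying the rewards, the initial guess, and the temperature by the same positive number multiplies every iterate by that number. The policies are unchanged. Hence failure occurs at any prescribed positive temperature if the rewards and the initial guess are large enough. On $\T^d$, take $A^\alpha=I+\eta\alpha\,e_1\otimes e_1$ and an initial guess depending only on $(t,x_1)$. The iterates are those of the model problem, so the failure occurs in every dimension.
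\end{example}

\begin{example}[Initial guesses close to the solution]
Let $v\in C_c^\infty(Q_1)$ have a crossing at the origin. For $z_0\in Q$ and small $\rho$, put
\[
 u^0_\rho(z)=\rho^2v\bigl(\rho^{-1}\cdot(z-z_0)\bigr).
\]
Then $u^0_\rho\to u=0$ in $X_p$ as $\rho\to0$, for every $p<\infty$, and the Hessians stay bounded.

Condition (a) of Definition~\ref{def:tip} holds with size $r_0\rho$ and with parameters independent of $\rho$. The function $W_0$ is bounded, and its support meets $Q_R(z_0)$ in a set of measure at most $C\rho^3(1+R)$. Its root mean square on that cylinder is therefore at most $C\rho/R$ for $R\ge\rho$. So (b) also holds uniformly in $\rho$.

Consequently one pair $(\eta,\lambda)$ with $\lambda>0$ gives failure for all small $\rho$. The closeness in a Schauder norm required in \cite[Theorem 5.1]{GGKTZ} cannot be replaced by closeness in $X_p$, for any finite $p$.
\end{example}

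\section{Conclusions}\label{sec:scope}
With control in the diffusion, smoothness of the Hamiltonian and of the initial guess does not imply classical convergence of Howard iteration. The Sobolev convergence of \cite{Miao} cannot be upgraded to uniform convergence of the Hessians or the policies, even in one dimension. The finite-horizon results of \cite{MWZ} for drift control do not extend to diffusion control. A uniform estimate of the kind proved in \cite{TWZ} holds on a finite horizon when $\eta\log(2/\lambda)$ is small, and can fail when this quantity is large.

Our analysis is perturbative in $\eta$. It does not identify the critical constant between $c$ and $C$, and it does not describe the cascade for large diffusion variation. For small $\eta$ the persistent error occupies a rapidly shrinking set, and the values still converge quickly. Whether the same mechanism is visible at practical resolutions when the variation is large remains open. Stationary problems in two or more dimensions, where corners may play the role of tips, are another natural case to study.

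\end{document}
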